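\documentclass{amsart}
\usepackage{amsmath, amsthm, amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\def\C{\mathbb C}
\def\P{\mathbb P}
\def\cH{\mathcal H}
\def\uC{\underline{\mathbb C}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Sec}{Sec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[A short proof of Dobrovolska's theorem]{A short proof of Dobrovolska's theorem on the Fourier-Deligne transform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An irreducible representation $\Lambda$ of $S_n$ defines an IC sheaf on the space of binary forms of degree $n$. Suppose that deleting the first row of $\Lambda$ leaves a diagram $\lambda$ with $k\leq \frac{n+1}{2}$ boxes. G.~Dobrovolska showed that the Fourier-Deligne transform of this sheaf is the IC sheaf defined by $\lambda$ on the cone over the $k$-th secant variety of the rational normal curve. We deduce her theorem from the $S_n$-action on one cohomology group, with constant coefficients, attached to a general point of this cone. No induction, secant bundle or relative Fourier transform is needed. The same calculation proves her theorem for curves of any genus.
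\end{abstract}

\maketitle

\section{Introduction}

Let $V=\Sym^n(\C^2)=H^0(\P^1,\mathcal O(n))$ be the space of binary forms of degree $n$. Numbering the roots gives a connected $S_n$-covering of the open set of forms with $n$ distinct roots. An irreducible representation $\Lambda$ of $S_n$ therefore gives an irreducible local system on this open set. Let ${\bf L}_\Lambda$ be its intermediate extension to $V$. This paper gives a short proof of the formula for the Fourier-Deligne transform $\Phi({\bf L}_\Lambda)$ found by G.~Dobrovolska \cite{Do}.

The model for such formulas is the construction of the Springer correspondence by Fourier transform, see \cite{B}, Section XI. Transforms supported on secant varieties also occur in the work of A.~Ionov \cite{Io} on the Hitchin fibration.

Theorems \ref{main} and \ref{curve} below are Theorems 1.1 and 1.3 of \cite{Do}, with the same hypotheses. Both follow from Proposition \ref{key}, which is a statement about cohomology with constant coefficients.

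\subsection*{Main theorem for $\P^1$}
We identify irreducible representations of symmetric groups with Young diagrams. Let $\lambda$ consist of the rows of $\Lambda$ below the first, and put $k=|\lambda|$. The first row has length at least $\frac{n-1}{2}$ exactly when $2k\leq n+1$, and we assume this.

The evaluations at points of $\P^1$ form the rational normal curve $X\subset\P(V^*)$. A general point of the cone over its secant variety $\Sec^k(X)$ is a sum
\begin{equation}\label{sum}
\xi=\xi_1+\dots+\xi_k,
\end{equation}
where $\xi_i$ is a nonzero multiple of evaluation at $x_i$ and the points $x_1,\dots,x_k$ are distinct. The sum determines the set $\{\xi_1,\dots,\xi_k\}$ (Lemma \ref{points}). So the cone has dimension $2k$, and over a smooth dense open subset $U$ of it the map $\{\xi_1,\dots,\xi_k\}\mapsto\xi$ is an isomorphism.

Numbering the points $x_i$ gives an $S_k$-covering $\tau:\widetilde U\to U$. It is connected, since $\widetilde U$ is open in the $k$-th power of the cone over $X$. Thus
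$$\mathcal R_\lambda=\Hom_{S_k}(\lambda,\tau_*\uC)$$
is an irreducible local system on $U$. Its monodromy is $\lambda^*\cong\lambda$. Its intermediate extension ${\bf R}_\lambda$ to $V^*$ does not depend on the choice of $U$.

\begin{theorem}[Dobrovolska]\label{main}
If $k\leq\frac{n+1}{2}$, then $\Phi({\bf L}_\Lambda)\cong{\bf R}_\lambda$.
\end{theorem}

\begin{example}
For binary cubics the diagrams $(3)$, $(2,1)$, $(1,1,1)$ have $k=0,1,2$. The three transforms are the skyscraper sheaf at $0$, the IC sheaf of the cone over the twisted cubic, and the IC sheaf of the sign local system of the decomposition $\xi=\xi_1+\xi_2$. The last is an instance of the extreme case $2k=n+1$, in which $U$ is open in $V^*$.
\end{example}

\subsection*{Main theorem for any curve}
Now take a line bundle $M$ of degree $n$ on a smooth connected projective curve $C$ of genus $g$, and put $V=H^0(C,M)$. Define ${\bf L}^C_\Lambda$ and ${\bf R}^C_\lambda$ as above, using zeros of sections in place of roots and the image of $C$ in $\P(V^*)$ in place of $X$.

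\begin{theorem}[Dobrovolska]\label{curve}
If $k\leq\frac{n+1}{2}-g$, then $\Phi({\bf L}^C_\Lambda)\cong{\bf R}^C_\lambda$.
\end{theorem}

\subsection*{Relation with G.~Dobrovolska's proof}
The proof in \cite{Do} first computes, on all of $V^*$, the transform of the sheaf attached to an induced representation. That sheaf is written as a direct image of an IC sheaf on a vector bundle (Lemma 3.1 there). Two theorems on the relative Fourier transform carry it to the secant bundle (Lemmas 3.2 and 3.3), whose image is found by apolarity (Lemma 3.5). The unwanted summands are then removed by induction on $k$, starting from a calculation with the Radon transform.

We do not compute the transform of any such sheaf. Since $\Phi({\bf L}_\Lambda)$ is irreducible, its cohomology in the single degree $-2k$ along $U$ already determines it, support included (Lemma \ref{recognize}). At $\xi\in U$ this cohomology is the multiplicity space of $\Lambda$ in
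$$H=H_c^{2(n+1-k)}\bigl(\{\text{forms $f\neq0$ with numbered roots such that } \re\xi(f)\leq0\}\bigr).$$
A closed half-space has no cohomology with compact supports. This shows that $H$ has no $S_{n-k+1}$-invariants, and that its $S_{n-k}$-invariants are the functions on the numberings of $x_1,\dots,x_k$ (with sum zero, in the extreme case). On a representation with no $S_{n-k+1}$-invariants, taking $S_{n-k}$-invariants deletes first rows of length $n-k$, and the theorem follows.

Three ingredients are taken from \cite{Do}: the linear spaces of forms with prescribed roots, the uniqueness of the secant plane through $\xi$, and the use of Pieri's rule. The vanishing for half-spaces is the standard reason why $\Phi$ takes a subspace to its annihilator (\cite{KS}, Section 3.7). No result of \cite{Do} is assumed.

\subsection*{Organization of the paper}
Section 2 lists the general facts that we use. Section 3 contains the proof of Theorem \ref{main}. Section 4 checks that the same proof gives Theorem \ref{curve}.

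\section{Fourier-Deligne transform}

Sheaves have complex coefficients and are taken in the classical topology. Direct images are derived, and $\underline A$ is the constant sheaf or complex with stalk $A$. Let $V$ be a complex vector space of dimension $N$.

\begin{definition}
Let $p_1$ and $p_2$ be the projections to $V$ and $V^*$ of the set $Q=\{(f,\xi)\in V\times V^* \mid \re\xi(f)\leq0\}$. The Fourier-Deligne transform of a complex $\mathcal F$ on $V$ is $\Phi(\mathcal F)=(p_2)_!\,p_1^*\mathcal F[N]$.
\end{definition}

This is the functor of \cite{Do}, with the shift that preserves perversity written out.

\begin{example}\label{basic}
The transform of a complex supported at $0$ with stalk $A$ is $\underline A[N]$. The transform of $\uC[N]$ is the skyscraper sheaf $\C$ at $0$. Indeed, the fiber of $p_2$ over $0$ is $V$, while every other fiber is a closed half-space, for which $H^*_c=0$. This is the case $k=0$ of both theorems.
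\end{example}

We use three standard facts about perverse sheaves.

\begin{itemize}
\item[(P1)] The irreducible perverse sheaves are the intermediate extensions of irreducible local systems on smooth irreducible locally closed subvarieties. If $P$ is one and $s=\dim\supp P$, then the local system is the restriction of $\cH^{-s}(P)$, and $\dim\supp\cH^{-i}(P)<i$ for all $i<s$ (\cite{BBD}, Section 2.1 and Theorem 4.3.1).

\item[(P2)] If $\pi:Y\to Z$ is finite and surjective and $Y$ is smooth of pure dimension $N$, then $\pi_*\uC[N]$ is the intermediate extension of its restriction to any dense open subset of $Z$ (\cite{GM}, Section 6.2). Hence so is each of its direct summands.

\item[(P3)] $\Phi$ is an equivalence between the categories of monodromic perverse sheaves on $V$ and on $V^*$ (\cite{KS}, Theorem 3.7.9 and Proposition 10.3.18; see also \cite{B}). In particular, the transform of an irreducible $\C^*$-equivariant perverse sheaf is an irreducible perverse sheaf.
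\end{itemize}

\begin{lemma}\label{recognize}
Let $P$ be an irreducible perverse sheaf, and let $U$ be a smooth irreducible locally closed subvariety of dimension $m$. If $\cH^{-m}(P)|_U$ is a nonzero local system, then $P$ is its intermediate extension.
\end{lemma}

\begin{proof}
The support of $P$ contains $U$, so its dimension $s$ is at least $m$. The inequality in (P1) for $i=m$ rules out $s>m$. Hence $U$ is open and dense in the irreducible variety $\supp P$, and (P1) gives the claim.
\end{proof}

\section{Proof of the main theorem for $\P^1$}

Write $C=\P^1$ and $N=\dim V=n+1$. By Example \ref{basic} we may assume that $k\geq1$. We have $2k\leq N$. If $2k=N$, then $\lambda$ is not the trivial representation, because its rows have length at most $n-k=k-1$.

For an effective divisor $D$ on $C$, let $V(-D)\subset V$ be the space of forms vanishing on $D$. Then
\begin{equation}\label{indep}
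\dim V(-D)=N-\deg D\qquad\text{whenever }\deg D\leq 2k.
\end{equation}

\begin{lemma}\label{points}
Let $\xi$ be as in \eqref{sum}, and let $D$ be an effective divisor of degree at most $k$. Then $\xi$ vanishes on $V(-D)$ if and only if $D=x_1+\dots+x_k$. In particular, $\xi$ determines the set $\{\xi_1,\dots,\xi_k\}$.
\end{lemma}

\begin{proof}
Clearly $\xi$ vanishes on $V(-x_1-\dots-x_k)$. Any other $D$ misses some $x_i$. By \eqref{indep} there is an $f$ which vanishes on $D+\sum_{l\neq i}x_l$ but not at $x_i$, and then $\xi(f)=\xi_i(f)\neq0$. Thus $\xi$ determines the points $x_i$. It also determines the $\xi_i$, since the evaluations at these points are linearly independent by \eqref{indep}.
\end{proof}

Put $d=2N-2k$. For a variety $T$ with a morphism $\pi:T\to V$, let
$$Q_T=\{(y,\xi)\in T\times U\mid \re\xi(\pi(y))\leq0\},$$
let $p:Q_T\to U$ be the projection, and define the sheaf $\cH_T=R^dp_!\uC$ on $U$. By base change,
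\begin{equation}\label{basechange}
\cH_T=\cH^{-2k}\bigl(\Phi(\pi_!\uC[N])\bigr)|_U.
\end{equation}
We apply this to the variety of nonzero forms with numbered roots,
$$Y=\{(f,t_1,\dots,t_n)\in(V-\{0\})\times C^n\mid \operatorname{div}f=t_1+\dots+t_n\},$$
with $\pi(f,t)=f$. The group $S_n$ acts on $Y$ and hence on $\cH_Y$. In the subgroup $S_j\times S_{n-j}$, the first factor permutes $t_1,\dots,t_j$ and the second permutes the remaining roots.

\begin{proposition}\label{key}
We have $\cH_Y^{S_{n-k+1}}=0$ and $\Hom_{S_k}\bigl(\lambda,\cH_Y^{S_{n-k}}\bigr)\cong\mathcal R_\lambda$.
\end{proposition}

\begin{proof}
Let $j$ be $k-1$ or $k$. By \eqref{indep} the spaces $V(-t_1-\dots-t_j)$ form a vector bundle $E_j$ of rank $N-j$ over $C^j$. Forgetting $t_{j+1},\dots,t_n$ identifies $Y/S_{n-j}$ with the complement of the zero section in $E_j$. The cohomology of a quotient by a finite group is the invariant part of the cohomology, so the long exact sequence of the zero section reads
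\begin{equation}\label{zero}
\underline{H^{d-1}(C^j)}\longrightarrow\cH_Y^{S_{n-j}}\longrightarrow\cH_{E_j}\longrightarrow\underline{H^d(C^j)}.
\end{equation}
This sequence is $S_j$-equivariant.

To find $\cH_{E_j}$, factor $p$ through the projection $q:Q_{E_j}\to C^j\times U$. The fiber of $q$ over $(t,\xi)$ is
$$\{f\in V(-t_1-\dots-t_j)\mid\re\xi(f)\leq0\}.$$
By Lemma \ref{points} this is a closed half-space, and so has $H_c^*=0$, unless $j=k$ and $t$ is a numbering of $x_1,\dots,x_k$. These exceptional pairs $(t,\xi)$ form the closed subset $\widetilde U\subset C^k\times U$. Over $\widetilde U$ the map $q$ is a complex vector bundle of real rank $d$, and $S_k$ preserves its orientation. Thus $q_!\uC=0$ for $j=k-1$, and $q_!\uC=\uC_{\widetilde U}[-d]$ equivariantly for $j=k$. Therefore
$$\cH_{E_{k-1}}=0,\qquad \cH_{E_k}=\tau_*\uC.$$

Since $d\geq2k\geq2j$ and $d$ is even, the outer terms of \eqref{zero} vanish for dimension reasons unless $j=k$ and $2k=N$. In that case their stalks are $H^{2k-1}((\P^1)^k)=0$ and the trivial representation $H^{2k}((\P^1)^k)$, while $\lambda$ is nontrivial. So in all cases \eqref{zero} gives the first assertion for $j=k-1$, and the second for $j=k$ after applying $\Hom_{S_k}(\lambda,-)$.
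\end{proof}

We recall Pieri's rule (\cite{M}, Chapter I, (5.16) and Section 7). If $\mu$ has $j$ boxes and $I$ is the trivial representation, then $\Ind_{S_j\times S_{n-j}}^{S_n}(\mu\boxtimes I)$ is the sum, without multiplicities, of the diagrams $\Omega$ with $n$ boxes whose row lengths satisfy $\Omega_1\geq\mu_1\geq\Omega_2\geq\mu_2\geq\cdots$.

\begin{lemma}\label{row}
If $\cH$ is a sheaf of representations of $S_n$ with $\cH^{S_{n-k+1}}=0$, then $\Hom_{S_n}(\Lambda,\cH)\cong\Hom_{S_k}(\lambda,\cH^{S_{n-k}})$.
\end{lemma}

\begin{proof}
By Frobenius reciprocity the right side is $\Hom_{S_n}(\Ind(\lambda\boxtimes I),\cH)$. By Pieri's rule $\Ind(\lambda\boxtimes I)$ is the sum of $\Lambda$ and of diagrams $\Omega$ with $\Omega_1>n-k$. Each such $\Omega$ has a nonzero vector fixed by $S_{\Omega_1}\supset S_{n-k+1}$, by the same rule with $\mu=(\Omega_2,\Omega_3,\dots)$. Hence $\Hom_{S_n}(\Omega,\cH)=0$.
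\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $K=\Hom_{S_n}(\Lambda,\pi_!\uC_Y)[N]$. By \eqref{basechange}, Proposition \ref{key} and Lemma \ref{row},
$$\cH^{-2k}(\Phi(K))|_U=\Hom_{S_n}(\Lambda,\cH_Y)\cong\mathcal R_\lambda.$$
The variety $Y$ is finite over $V-\{0\}$, and it is smooth, being a $\C^*$-bundle over $(\P^1)^n$. By (P2), $K$ is the restriction of ${\bf L}_\Lambda$ to $V-\{0\}$, extended by zero.

It remains to account for the stalk $A$ of ${\bf L}_\Lambda$ at $0$. By (P1), $H^i(A)=0$ for $i\geq0$. Example \ref{basic} gives a distinguished triangle $\Phi(K)\to\Phi({\bf L}_\Lambda)\to\underline A[N]$, and hence an exact sequence on $U$:
$$\underline{H^{N-2k-1}(A)}\longrightarrow\mathcal R_\lambda\longrightarrow\cH^{-2k}(\Phi({\bf L}_\Lambda))|_U\longrightarrow\underline{H^{N-2k}(A)}=0.$$
The first arrow is zero. Indeed, if $2k<N$ its source vanishes, and if $2k=N$ its source is constant while its target is irreducible and nonconstant. Thus $\cH^{-2k}(\Phi({\bf L}_\Lambda))|_U\cong\mathcal R_\lambda$. Since $\Phi({\bf L}_\Lambda)$ is irreducible by (P3) and $\dim U=2k$, Lemma \ref{recognize} gives $\Phi({\bf L}_\Lambda)\cong{\bf R}_\lambda$.
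\end{proof}

\section{Main theorem for any curve}

We need one classical fact: the monodromy group of the general hyperplane section of an irreducible nondegenerate complex projective curve of degree $n$ is all of $S_n$ (\cite{ACGH}, Chapter III, Section 1).

\begin{proof}[Proof of Theorem \ref{curve}]
By Theorem \ref{main} and Example \ref{basic} we may assume that $g\geq1$ and $k\geq1$. The hypothesis says that $n-2k\geq2g-1$. In particular $n\geq2g+1$, so $M$ is very ample and $N=\dim V=n+1-g$. It follows that $2k<N$, so the extreme case does not arise. Outside that case, Section 3 used the assumption $C=\P^1$ in three places.

The first is \eqref{indep}. It holds by Riemann-Roch, since $\deg M(-D)\geq2g-1$ when $\deg D\leq2k$.

The second is the irreducibility of ${\bf L}_\Lambda$. For ${\bf L}^C_\Lambda$ it follows from the fact just quoted.

The third is the smoothness of $Y$, which served only to identify $K$ with ${\bf L}_\Lambda$ on $V-\{0\}$. Since $\Lambda$ has a nonzero $S_{n-k}$-invariant vector, $K$ is a direct summand of $(\pi_!\uC_Y)^{S_{n-k}}[N]$, which is the direct image of $\uC[N]$ from $Y/S_{n-k}$. This quotient is finite over $V-\{0\}$, and it is smooth because it is open in $E_k$. So (P2) again identifies $K$ with ${\bf L}^C_\Lambda$ on $V-\{0\}$.

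The rest of Section 3 applies without change.
\end{proof}

\begin{thebibliography}{ACGH}

\bibitem[ACGH]{ACGH} E.~Arbarello, M.~Cornalba, P.~Griffiths, J.~Harris, \emph{Geometry of algebraic curves, Volume I}, Grundlehren Math. Wiss. 267, Springer, 1985.

\bibitem[BBD]{BBD} A.~Beilinson, J.~Bernstein, P.~Deligne, \emph{Faisceaux pervers}, Ast\'erisque 100 (1982).

\bibitem[B]{B} J.-L.~Brylinski, \emph{Transformations canoniques, dualit\'e projective, th\'eorie de Lefschetz, transformations de Fourier et sommes trigonom\'etriques}, Ast\'erisque 140--141 (1986), 3--134.

\bibitem[Do]{Do} G.~Dobrovolska, \emph{Fourier-Deligne transform and representations of the symmetric group}, arXiv:1301.2157.

\bibitem[GM]{GM} M.~Goresky, R.~MacPherson, \emph{Intersection homology II}, Invent. Math. 72 (1983), 77--129.

\bibitem[Io]{Io} A.~Ionov, \emph{Fourier transform on the locus of cyclic spectral curves in the Hitchin base}, arXiv:2404.13787.

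\bibitem[KS]{KS} M.~Kashiwara, P.~Schapira, \emph{Sheaves on manifolds}, Grundlehren Math. Wiss. 292, Springer, 1990.

\bibitem[M]{M} I.~G.~Macdonald, \emph{Symmetric functions and Hall polynomials}, second edition, Oxford University Press, 1995.

\end{thebibliography}

\end{document}
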